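\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\title{Cosmological models with variable ``constants'' and no symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em A bulk viscous fluid with matter creation and variable $G$, $c$, $\hbar$, $a$, $e$, $m_i$ and $\Lambda$ is studied in an arbitrary space-time. The ``constants'' are taken to depend on one unknown scalar field, and matter is conserved. It is proved that the flow is then irrotational and geodesic, and that density, expansion, shear scalar and spatial scalar curvature are uniform in space. The power laws found by Belinch\'on for flat FRW models are shown to attract every viscous solution that expands for ever with $\rho+P>0$, whatever its symmetry, curvature or initial shear. The optimal rate of approach is obtained. This universal attraction holds if and only if the flat solution verifies $f\propto ct$.}
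\end{abstract}

\section{\bf Introduction.}

Belinch\'on \cite{B} used dimensional analysis to obtain power laws in the cosmic time $t$ for $G$, $c$, $\hbar$, $a$, $e$, $m_i$ and $\Lambda$ in a flat FRW model with bulk viscosity and matter creation. His solution verifies $f\propto ct$, where $f$ is the scale factor. It rests on two suppositions: the FRW symmetries, and the self-similarity of the solution. Later papers added causal viscosity, Lie group methods and Bianchi I geometry \cite{BC1,BC2,B2,B3}, always with spatial homogeneity. Inhomogeneous models with variable ``constants'' have been treated by linearization \cite{BR,GS,BE} and by asymptotic series \cite{TR}. In this paper both suppositions are removed and the exact equations are used. We retain the dimensional form of the ``constants'', but the variable on which they depend is an unknown scalar field $\tau$.

Three results are obtained. First, the variation of the ``constants'' forces the spatial uniformity that is usually postulated for them and for the matter. If one observer sees an isotropic expansion, the space-time is FRW (Theorem 1). Second, in every viscous solution that expands for ever with $\rho+P>0$, the ratio $\tau/t$ tends to a universal number and the density parameter $\Omega$ tends to $1$. Thus the power laws describe the late behavior of all these solutions, and they hold exactly only in the flat FRW one (Theorem 2). No smallness of the shear and no sign of the curvature are required. Third, the relation $f\propto ct$, which in \cite{B} served to remove the horizon, is necessary as well as sufficient for this attraction (Theorem 3).

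Section 2 gives the equations. Section 3 contains the calculations and the three theorems. Section 4 treats the radiation and matter eras and compares with earlier work, and Section 5 gives the conclusions. An appendix deals with gravitational waves.

\section{\bf The model.}

All fields are smooth and the signature is $(-+++)$. The fluid has unit velocity $u^i$. A dot is the derivative along $u$ with respect to the proper length $s$, and $D_i$ is the derivative projected orthogonally to $u$. The expansion is $\Theta=3H$, and the shear is $\sigma_{ij}$, with $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. On each flow line the mean scale factor and the cosmic time are defined by $\dot f/f=H$ and $dt=ds/c$.

With ${\cal G}_{ij}$ the Einstein tensor, the equations are
\begin{equation}\label{ein}
{\cal G}_{ij}+\Lambda g_{ij}=\chi T_{ij},\qquad \chi=\frac{8\pi G}{c^4},
\end{equation}
\begin{equation}\label{con}
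T_{ij}=\rho u_iu_j+P(g_{ij}+u_iu_j),\qquad \nabla^jT_{ij}=0 .
\end{equation}
The conservation law splits into
\begin{equation}\label{eul}
\dot\rho=-(\rho+P)\Theta,\qquad (\rho+P)\dot u_i=-D_iP .
\end{equation}
As in \cite{B}, the pressure consists of $p=\omega\rho$, the creation pressure $-\beta(\rho+p)$ of \cite{LI}, and a viscous term:
\begin{equation}\label{P}
\rho+P=\frac{\nu_0}{3}\rho-\xi c\,\Theta,\qquad \nu_0=3(\omega+1)(1-\beta),\qquad \xi=\xi_0k_\gamma\rho^\gamma .
\end{equation}
Here $\omega\in[0,1]$, $\beta\in[0,1)$, $\gamma<1$, and $\xi_0\ge0$ is a pure number.

For a FRW metric, (\ref{ein}) differs from the first equation of \cite{B} by a term $-2c'f'/(cf)$, where the prime is $d/dt$. This covariant form was later adopted in \cite{B2}. It is also the form that the power laws solve. Without that term the equations imply $\rho\,(8\pi G/c^2)'+(c^2\Lambda)'=0$, and then $G/c^2=const.$ together with $c^2\Lambda\propto t^{-2}$ gives $\Lambda=0$.

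The governing parameters are $k_\gamma$, a constant $A$ with $[A]=[\rho]L^\nu$, and a scalar field $\tau>0$ with the dimension of time. We take $\nu>0$, $\nu\ne2$. These parameters give one density and one length,
\[
\varrho=\left(\frac{k_\gamma}{\tau}\right)^{\frac1{1-\gamma}},\qquad
\ell=\left(\frac A\varrho\right)^{\frac1\nu}\propto\tau^h,\qquad h=\frac1{\nu(1-\gamma)},
\]
and the Pi theorem leads to
\begin{equation}\label{laws}
\begin{gathered}
c=c_0\frac\ell\tau,\qquad G=G_0\frac{\ell^2}{\varrho\tau^4},\qquad \Lambda=\frac{\Lambda_0}{\ell^2},\\
\hbar\propto\varrho\ell^3\tau,\qquad e^2\epsilon_0^{-1}\propto\varrho\ell^4,\qquad
m_i\propto\varrho\ell\tau^2,\qquad a\,k_B^{-4}\propto\varrho^{-3}\ell^{-12},
\end{gathered}
\end{equation}
with $c_0,G_0>0$. For $\tau=t$ and $\nu=\nu_0$ these are the laws of \cite{B}. We suppose nothing about how $\tau$ depends on position or time, nor that $\rho\propto\varrho$ or $f\propto\ell$.

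Put $\chi_0=8\pi G_0/c_0^4$. Then $\chi=\chi_0A^{-1}\ell^{\nu-2}$ is strictly monotone in $\tau$. Hence all the ``constants'' are functions of $\chi$, and in particular
\begin{equation}\label{F}
\Lambda=F(\chi).
\end{equation}

\section{\bf Solutions without symmetry.}

In Sections 3.1 to 3.3 we use only (\ref{ein}), (\ref{con}) and (\ref{F}), with an arbitrary smooth $F$. The space-time $M$ is connected and satisfies:
\begin{quote}
(H) $(\rho+P)\Theta\ne0$ everywhere, and $\dot\chi\neq0$ at one event at least.
\end{quote}
The second condition says that the ``constants'' really vary for some observer.

\subsection{\bf Calculation of the energy density.}

The divergence of (\ref{ein}) gives $\nabla_i\Lambda=T_i{}^j\nabla_j\chi$. By (\ref{F}), its parts along $u$ and orthogonal to $u$ are
\begin{equation}\label{bi}
\left(\rho+F'(\chi)\right)\dot\chi=0,\qquad \left(P-F'(\chi)\right)D_i\chi=0 .
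\end{equation}
Let $U$ be the non-empty open set where $\dot\chi\ne0$. On $U$ the first equation gives $\rho=-F'(\chi)$. The second becomes $(\rho+P)D_i\chi=0$, so $D_i\chi=0$.

The identity $\dot\rho=-F''(\chi)\dot\chi$ holds on $U$, and by continuity on its closure. But $\dot\rho\ne0$ by (\ref{eul}) and (H). Hence $U$ is closed and $U=M$. We obtain everywhere
\begin{equation}\label{rho}
\rho=-F'(\chi),\qquad \nabla_i\chi=-w\,u_i,\qquad w=\dot\chi\ne0 .
\end{equation}
The flow is therefore irrotational. We call {\em slices} the maximal connected hypersurfaces orthogonal to $u$. On each of them $\chi$ and $\rho$ are constant.

\subsection{\bf Calculation of the expansion.}

By (\ref{rho}), $\nabla_i(wu_j)=\nabla_j(wu_i)$. Contracting with $u^i$ gives
\[
D_jw=-w\,\dot u_j .
\]
Since $D_j\rho=0$, the second equation (\ref{eul}) reads
\[
D_j(\rho+P)=-(\rho+P)\,\dot u_j .
\]
So $w/(\rho+P)$ is constant on each slice. The first equation (\ref{eul}) is
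\[
\Theta=F''(\chi)\,\frac{w}{\rho+P},
\]
and therefore $D_j\Theta=0$. No law for $P$ has been used so far, so this also holds for causal bulk viscosity.

\subsection{\bf Calculation of the shear and the curvature.}

Suppose now that $P$ is a smooth function of $\chi$, $\rho$ and $\Theta$, as it is in (\ref{P}). Then $D_iP=0$, and (\ref{eul}) gives $\dot u_i=0$. Locally $u_i=-\nabla_is$, and $\chi$, $\rho$, $P$ and $\Theta$ are functions of $s$ alone. So is $\dot H$.

Let $R$ be the scalar curvature of the slices. The Raychaudhuri and Gauss equations \cite{EL} are
\begin{equation}\label{ray}
3\dot H+3H^2+2\sigma^2+\tfrac12\chi(\rho+3P)-\Lambda=0,
\end{equation}
\begin{equation}\label{gau}
3H^2=\chi\rho+\Lambda+\sigma^2-\tfrac12R .
\end{equation}
The first shows that $\sigma^2$ is constant on each slice. The second then shows the same for $R$.

If $\sigma=0$ on an open segment of one flow line, it vanishes on the open set formed by the slices that meet the segment. There the metric is locally $-ds^2+f(s)^2\tilde g$, with $\tilde g$ independent of $s$. The trace-free spatial part of (\ref{ein}) says that the three-metric $\tilde g$ is Einstein, so it has constant curvature. We have proved:

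\begin{theorem}
Suppose (\ref{ein}), (\ref{con}), (\ref{F}) and (H).

(a) The flow is irrotational, $\rho=-F'(\chi)$, and $\chi$, $\Lambda$, $\rho$, $\Theta$ are constant on each slice.

(b) If $P$ is a smooth function of $\chi$, $\rho$ and $\Theta$, the flow is geodesic and $P$, $\sigma^2$, $R$ are also constant on each slice.

(c) If, in addition, the shear vanishes on a segment of one flow line, the union of the slices meeting that segment is locally FRW.
\end{theorem}

Thus there are no density contrasts of any amplitude. In case (b), a solution is FRW if it is spherically symmetric with a regular center, or if its shear tends to zero at infinity on each slice.

\subsection{\bf Calculation of the evolution equations.}

We return to (\ref{P}) and (\ref{laws}). Theorem 1 applies near any event where $\dot\tau\neq0$ and $(\rho+P)\Theta\ne0$. It gives
\begin{equation}\label{r0}
\rho=\rho_0\varrho,\qquad \rho_0=\frac{2\Lambda_0}{(\nu-2)\chi_0}.
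\end{equation}
Since the density is positive, we need $\rho_0>0$. Define
\[
x=H\ell,\qquad x_0=\sqrt{\frac{\nu\chi_0\rho_0}{6}},\qquad
\delta=\frac{9\xi_0c_0\rho_0^{\gamma-1}}{\nu},\qquad \varphi(x)=\frac{\nu_0}{\nu}-\delta x .
\]
From (\ref{laws}) and (\ref{r0}) we have $\xi c=\nu\delta\rho\ell/9$. Hence
\begin{equation}\label{aux}
\rho+P=\frac\nu3\,\rho\,\varphi,\qquad
\chi(\rho+P)=\frac{2x_0^2\varphi}{\ell^2},\qquad
\chi\rho+\Lambda=\frac{3x_0^2}{\ell^2}.
\end{equation}
The density parameter is $\Omega=(\chi\rho+\Lambda)/(3H^2)=x_0^2/x^2$.

Since $\rho\propto\ell^{-\nu}$, the first equation (\ref{eul}) and equation (\ref{gau}) become
\begin{equation}\label{l}
\dot\ell=x\varphi,\qquad x^2-x_0^2=\tfrac13\ell^2\left(\sigma^2-\tfrac12R\right).
\end{equation}
Equation (\ref{ray}) becomes $\ell^2\dot H=-x^2+x_0^2(1-\varphi)-\frac23\ell^2\sigma^2$. As $\ell\dot x=\ell^2\dot H+x\dot\ell$, we get
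\begin{equation}\label{x}
\ell\dot x=-(1-\varphi)(x^2-x_0^2)-\tfrac23\ell^2\sigma^2 .
\end{equation}
With $N=\ln f$, we also have
\begin{equation}\label{tau}
\dot N=\frac x\ell,\qquad \frac{d}{dN}\ln\frac f\ell=1-\varphi,\qquad
\frac{d\tau}{dt}=c\dot\tau=\frac{c_0}{h}\,x\varphi .
\end{equation}

There is a converse, which we use for examples. Take a homogeneous metric with $H>0$ whose Einstein tensor has the perfect fluid form along $u$. Take a function $\ell(s)$ satisfying (\ref{l}), and define $\rho$ by (\ref{r0}). Then (\ref{con}) and the energy component of (\ref{ein}) hold. Since $(\chi\rho+\Lambda)\dot{}=\chi\dot\rho=-\chi(\rho+P)\Theta$, the Bianchi identity gives the pressure component. So all the equations hold.

In particular, if $\varphi(x_0)>0$ there is a flat FRW solution with $x\equiv x_0$. It has $\tau\propto t$, $\ell\propto ct$ and $f\propto\ell^{1/\varphi(x_0)}$. It is the solution of \cite{B}, with $f\propto ct$ and $\rho f^\nu=const.$, exactly when
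\begin{equation}\label{C}
\varphi(x_0)=1,\qquad\mbox{that is,}\qquad \delta x_0=\frac{\nu_0-\nu}{\nu}.
\end{equation}
The conservation law in \cite{B} omits the viscous pressure, which accounts for the value $\nu=\nu_0$ used there. Relation (\ref{C}) supplies the viscous correction. Every $\nu\in(0,\nu_0)$, $\nu\neq2$, is obtained for a suitable $\xi_0>0$.

\subsection{\bf Calculation of the late behavior.}

Let $\xi_0>0$ and suppose (\ref{C}). Consider a flow line starting at an event $s=s_0$ where
\begin{equation}\label{start}
\Theta>0,\qquad \rho+P>0,\qquad \dot\tau\ne0 .
\end{equation}
We follow it as long as $\Theta>0$, and we normalize $N(s_0)=0$.

\paragraph{Monotonicity.}
Put $z=x-x_0$. By (\ref{C}), $1-\varphi=\delta z$, so (\ref{x}) becomes
\begin{equation}\label{key}
\ell\dot x=-\delta z^2(x+x_0)-\tfrac23\ell^2\sigma^2\le0 .
\end{equation}
The curvature does not appear, and both terms have the same sign. Thus $x$ is nonincreasing, and $\varphi\ge\varphi(x(s_0))>0$, while (\ref{start}) holds.

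By (\ref{aux}) and (\ref{l}), $\rho+P$ and $\dot\ell$ then cannot reach zero before $\Theta$ does. So (\ref{start}) and the equations of Section 3.4 persist as long as $\Theta>0$. Moreover $0<\dot\ell\le x(s_0)\nu_0/\nu$. If the line expands for all $s\ge s_0$, it follows that
\begin{equation}\label{div}
\int_{s_0}^\infty\frac{ds}{\ell}=\infty .
\end{equation}

\paragraph{The alternative.}
Suppose that $x=x_1<x_0$ at some instant. From then on $\ell\dot x\le-\delta x_0(x_0-x_1)^2$. If the line expanded for all $s$, (\ref{div}) would make $x$ negative, a contradiction. So the expansion stops, or the line ends, at a finite $s$.

On the other hand, if $R\le0$ along the line, (\ref{l}) gives $x\ge x_0$. In that case the expansion never stops.

\paragraph{The rate.}
Suppose the line expands for all $s\geq s_0$. Then $z\ge0$, and $N\to\infty$ by (\ref{div}). If $z$ vanishes once it remains zero, and the estimates below are trivial. Otherwise (\ref{key}) gives
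\begin{equation}\label{inv}
\frac{d}{dN}\,\frac1z\ \ge\ \delta\,\frac{x+x_0}{x}=\delta\left(2-\frac zx\right).
\end{equation}
The right side is at least $\delta$, so $z\le1/(\delta N)$. Inserting this bound in (\ref{inv}) for $N\geq1$ gives $1/z\ge2\delta N-O(\ln N)$. Hence
\begin{equation}\label{z}
\delta z\le\frac1{2N}+O\!\left(\frac{\ln N}{N^2}\right).
\end{equation}
Now $1-\Omega=z(x+x_0)/x^2\le2z/x_0$. By (\ref{C}) and (\ref{z}),
\[
\limsup N(1-\Omega)\le\frac{\nu}{\nu_0-\nu}.
\]
Equation (\ref{key}) also gives $dx/dN\le-\frac23x_0\sigma^2/H^2$, whence
\[
\int_N^\infty\frac{\sigma^2}{H^2}\,dN\le\frac{3z(N)}{2x_0}.
\]

By (\ref{tau}), $d\ln(f/\ell)/dN=\delta z$. So (\ref{z}) places $f/\ell$ between a positive constant and a constant times $N^{1/2}$ for $N\ge1$. In particular $\ell\to\infty$, and thus $\tau\to\infty$.

The derivative $d\tau/dt$ lies between two positive constants. Therefore $t\to\infty$ and $N\sim\ln\ell\sim h\ln t$. Finally,
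\[
x\varphi=x_0+z(1-\delta x)=x_0+O(1/\ln t),
\]
and integration of (\ref{tau}) gives $\tau=(c_0x_0/h)\,t+O(t/\ln t)$. This also shows that $ct/\ell$ tends to a positive constant.

\paragraph{Exact power laws.}
Suppose $d\tau/dt$ is constant on a segment. Then $x\varphi(x)$ is constant, and so is $x$, because $x\varphi(x)$ is a quadratic polynomial. Equation (\ref{key}) forces $z=0$ and $\sigma=0$, and (\ref{l}) gives $R=0$. By Theorem 1 the space-time is flat FRW near the segment. Conversely, $\sigma=R=0$ implies $x=x_0$.

\paragraph{Optimality.}
Solve $\dot\ell=x\varphi$, $\dot N=x/\ell$ and (\ref{key}) with $\sigma=0$, starting from $x>x_0$ and $\varphi(x)>0$. The solution exists for all $s\ge s_0$. The quantity $(x^2-x_0^2)f^2/\ell^2$ is a positive constant, so (\ref{l}) holds for an open FRW metric.

For this solution (\ref{inv}) is an equality, and $2\delta Nz\to1$. Hence $N(1-\Omega)\to\nu/(\nu_0-\nu)$, and $f/\ell$ is asymptotic to a multiple of $N^{1/2}$.

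We collect these results.

\begin{theorem}
Let $\xi_0>0$ and suppose (\ref{C}). In any solution of (\ref{ein})--(\ref{laws}), take a flow line starting at an event where (\ref{start}) holds. Then $\Omega$ is nondecreasing while the line expands, and:

(a) If $\Omega>1$ at some instant, the expansion stops or the line ends within a finite proper length. If $R\le0$ along the line, the expansion never stops.

(b) If the line is future complete and expands for ever, then $\Omega\le1$ and
\[
\limsup_{t\to\infty}\,(1-\Omega)\ln f\le\frac{\nu}{\nu_0-\nu},\qquad
\int_N^\infty\frac{\sigma^2}{H^2}\,dN=O\!\left(\frac1N\right),
\]
\[
\tau=\frac{c_0x_0}{h}\,t\left(1+O\!\left(\frac1{\ln t}\right)\right),\qquad
C_1\,ct\le f\le C_2\,ct\sqrt{\ln t}
\]
for large $t$ and some $C_1,C_2>0$. Hence $\rho$ and all the ``constants'' (\ref{laws}) follow their power laws in $t$ with relative error $O(1/\ln t)$. The leading coefficients do not depend on the solution or on the observer.

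(c) The constant $\nu/(\nu_0-\nu)$ and the factor $\sqrt{\ln t}$ are attained by open FRW solutions.

(d) The power laws hold exactly on a segment, in the sense that $d\tau/dt$ is constant, if and only if the space-time is flat FRW near that segment.
\end{theorem}

When $R\le0$, (\ref{gau}) also gives the pointwise bounds $\sigma^2/H^2\le3(1-\Omega)$ and $|R|/H^2\le6(1-\Omega)$. The sign of $R$ can be decided by topology. A three-torus has no metric of positive scalar curvature \cite{SY}, and $R$ is constant on each slice. So a solution satisfying (H) with toroidal slices has $R\le0$.

\subsection{\bf The relation $f\propto ct$.}

Let $\xi_0>0$ and $\varphi(x_0)>0$, but suppose (\ref{C}) fails. Let $x_*$ be the root of $\varphi(x)=1$.

If $\varphi(x_0)>1$, then $x_*>x_0$. The functions $x\equiv x_*$, $\ell=x_*s$, $f\propto s$ satisfy (\ref{l}) for an open FRW metric, and $\Omega=x_0^2/x_*^2<1$.

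If $\varphi(x_0)<1$, consider the function $x^2(3-2\varphi(x))$. It exceeds $x_0^2$ at $x=x_0$, and it is less than $x_0^2$ at $x=\max(x_*,0)$. So there is an $x$ between these points with
\[
x^2(3-2\varphi)=x_0^2,\qquad 0<\varphi<1 .
\]
Put $r=3/\varphi-2>1$. With $d\Sigma^2$ the unit sphere, take the Kantowski--Sachs metric
\[
-ds^2+s^{2r}dy^2+\frac{s^2}{r^2-1}\,d\Sigma^2 .
\]
Its Einstein tensor has energy density $r(r+2)/s^2$ and isotropic pressure $-r^2/s^2$, and $H=(r+2)/(3s)$.

Take $\ell=x\varphi s$. Then $H\ell=x$ and $\dot\ell=x\varphi$. Since $\varphi r=3-2\varphi$, we also have $r(r+2)/s^2=3x_0^2/\ell^2$, which is the Gauss equation. By the converse in Section 3.4 this is a solution, with $\Omega=3-2\varphi>1$.

Both examples are future complete and satisfy (\ref{start}). Together with Theorem 2 they prove:

\begin{theorem}
Let $\xi_0>0$ and $\varphi(x_0)>0$. Then $\Omega\to1$ on every future complete, ever expanding flow line satisfying (\ref{start}) if and only if the flat FRW solution verifies $f\propto ct$.
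\end{theorem}

\section{\bf Different cases.}

Some relations are exact in every solution satisfying (H). From (\ref{laws}), the fine structure constant is constant for all $\gamma$, while $G/c^2\propto\tau^{(2\gamma-1)/(1-\gamma)}$ is constant only for $\gamma=1/2$. From (\ref{r0}), the ratio of $\rho$ to the Planck density $c^7/(\hbar G^2)$ is constant. The share of $\Lambda$ in the total density is
\[
\frac{\Lambda}{\chi\rho+\Lambda}=1-\frac2\nu .
\]

For $\gamma=1/2$, the late behavior given by Theorem 2 is
\[
\begin{array}{c}
\rho\propto t^{-2},\quad G\propto t^{\frac4\nu-2},\quad c\propto t^{\frac2\nu-1},\quad \Lambda\propto t^{-\frac4\nu},\\[4pt]
\hbar\propto t^{\frac6\nu-1},\quad e^2\epsilon_0^{-1}\propto t^{\frac8\nu-2},\quad m_i\propto t^{\frac2\nu},\quad a\propto t^{6-\frac{24}\nu}.
\end{array}
\]

\subsection{\bf Model with radiation predominance $\gamma=1/2$ and $\omega=1/3$.}

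Here $\nu_0=4(1-\beta)$. The law $\rho=a\theta^4$ gives the temperature $\theta\propto\tau^{6/\nu-2}$. The universe cools if and only if $\nu>3$, that is,
\[
4\beta+\nu\delta x_0<1 .
\]
This is the bound $\beta<1/4$ of \cite{B}, corrected for viscosity and now valid without symmetry.

In this range $\nu/(\nu_0-\nu)>3$. An open universe therefore becomes flat, but with $1-\Omega>3/\ln f$ at late times. The flatness problem is solved only at this slow rate.

\subsection{\bf Model with matter predominance $\gamma=1/2$ and $\omega=0$.}

Here $\nu_0=3(1-\beta)$, and the dimensional law for the temperature is again $k_B\theta\propto\varrho\ell^3\propto\tau^{6/\nu-2}$. Under (\ref{C}) it grows unless $\beta=0$ and $\xi_0=0$. So the objection raised in \cite{B} against matter creation in this era applies to viscosity too.

We therefore treat $\xi_0=0$, $\nu=\nu_0$, which is precisely the conservation law of \cite{B}. The argument works for every $\omega$, $\beta$ and $\gamma$ with $\nu_0\ne2$. Now $\varphi\equiv1$, so $f\propto\ell$ exactly, and (\ref{x}) reads
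\[
\dot x=-\tfrac23\ell\sigma^2 .
\]
Take a complete, expanding flow line satisfying (\ref{start}) on which $\Omega$ is bounded, as it is when $R\le0$. Then $x$ decreases to a limit $x_\infty>0$, and $\tau/t\to c_0x_\infty/h$. All the exponents of (\ref{laws}), and $f\propto ct$, are recovered asymptotically. For $\omega=\beta=0$,
\[
G\propto t^{-2/3},\quad c\propto t^{-1/3},\quad \hbar\propto t,\quad m_i\propto t^{2/3},\quad \Lambda\propto t^{-4/3},\quad f\propto t^{2/3}.
\]
They hold exactly if and only if $\sigma=0$, that is, in FRW models. But in these models $\Omega$ is an arbitrary constant. It is the viscosity that selects $\Omega=1$ in Theorem 2.

\medskip

Several ingredients come from earlier work. The two projections of the Bianchi identity behind (\ref{bi}) are in Bonanno and Reuter \cite{BR}. The relation $\rho=-F'(\chi)$ is the scale-setting condition of Babi\'c et al.\ \cite{BA}. Density perturbations survive in \cite{BR} because the fluctuations of $G$ and $\Lambda$ are not tied by a relation (\ref{F}). They survive in \cite{BE} because only the energy component of the conservation law is imposed.

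Raychaudhuri and Maity \cite{RM} showed that the scalars of a barotropic perfect fluid are uniform when its flow is {\em assumed} geodesic, and Section 3.3 uses their reasoning. What Theorem 1 adds is that the variation of the ``constants'' forces a uniform expansion and a geodesic flow.

FRW models with variable $G$ and $\Lambda\propto f^{-2}$ go back to Abdel-Rahman \cite{AR}. The combined use of (\ref{ray}) and (\ref{gau}) follows Wald \cite{WA}, whose theorem requires homogeneity, $R\le0$ and a positive constant $\Lambda$. None of these is needed in (\ref{key}).

\section{\bf Conclusions.}

The power laws of \cite{B} were obtained as one solution of a symmetric model. We have shown that, with the viscous correction (\ref{C}), they govern every solution that expands for ever with $\rho+P>0$. The uniformity of the density and of the ``constants'' follows from the field equations. Flatness follows asymptotically from the viscosity, at an optimal logarithmic rate.

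Theorem 1 also limits these models. They cannot form structure, and neither can any other theory satisfying (\ref{ein}), (\ref{con}), (\ref{F}) and (H). A realistic version must relax one of these hypotheses.

Some questions remain open. Future completeness is a hypothesis of Theorem 2(b). The theorem uses the first order viscosity law (\ref{P}), and it says nothing about horizons in the past. We have not proved that the solutions are locally homogeneous, and we know of none that is not. The corresponding question for perfect fluids was raised in \cite{RM}. The appendix gives a partial answer near the flat solution.

\section{\bf Appendix. Behavior of the gravitational waves.}

Suppose (\ref{C}), and write the flat solution as $-ds^2+s^2d{\bf y}^2$ on a torus of fixed shape and size $L$. Consider a smooth family of exact solutions on $[s_0,\infty)\times T^3$ that satisfy (H) and pass through the flat solution. We write them in the synchronous comoving coordinates given by Theorem 1. Let $\sigma_1$ be the first order variation of $\sigma^i{}_j$.

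We show that, {\em for all but countably many $L$, $\sigma_1$ is a spatially constant tensor plus at most one circularly polarized plane wave.} The remaining tensor modes are thus obstructed at second order, a linearization instability in the sense of \cite{BD}.

\subsection{\bf The wave equation.}

Since $D_i\Theta=0$, the momentum constraint makes $\sigma_1$ transverse and traceless. The shear obeys $\dot\sigma^i{}_j+\Theta\sigma^i{}_j=-S^i{}_j$, where $S$ is the trace-free Ricci tensor of the slices.

The rescaled spatial metric $f^{-2}g_{ij}$ changes at the rate $2\sigma_1$ to first order. A transverse traceless change $\psi$ of a flat metric changes its Ricci tensor by $-\frac12\Delta\psi$. Hence
\[
(s^2\dot\sigma_1+3s\sigma_1)\dot{}=\Delta\sigma_1 .
\]
With $\eta=\ln s$ and $v=s^2\sigma_1$, this is $\partial_\eta^2v=\Delta v+v$. By Theorem 1 at second order, $v\cdot v=v_{ij}v_{ij}$ does not depend on ${\bf y}$. We extend this product bilinearly to complex tensors.

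Group the wave vectors by $\mu=|{\bf k}|^2$, and put $\zeta_\mu=(1-\mu)^{1/2}$. Each $\mu$ is a fixed multiple of $L^{-2}$. As functions of $L^{-2}$, the $\zeta_\mu$ with $\mu>0$ have distinct branch points, and $\zeta_0=1$, so they are linearly independent. After excluding countably many $L$, the numbers $\zeta_\mu$ are independent over the integers, and in particular nonzero. Then
\[
v=\sum_{\mu}\sum_{\pm}\exp(\pm\zeta_\mu\eta)\,V_\mu^\pm({\bf y}),
\]
where $V^\pm_\mu$ is a trigonometric polynomial with wave vectors on the sphere $|{\bf k}|^2=\mu$.

The series for $v\cdot v$ converges absolutely, and its exponents have finitely many real parts. The uniqueness theorem for almost periodic functions, applied to each real part in decreasing order, shows that the coefficient of each exponent is independent of ${\bf y}$. So $V^+_\mu\cdot V^+_\mu$ and $V^-_\mu\cdot V^-_\mu$ are constant. So is every product of terms with different $\mu$.

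\subsection{\bf Reduction to one wave.}

A transverse traceless amplitude for ${\bf k}\ne0$ has the form $\lambda\,n\otimes n+\lambda'\,\bar n\otimes\bar n$, where $n\cdot n=n\cdot{\bf k}=0$ and $n\cdot\bar n=1$. Its square is $2\lambda\lambda'$. It is circular when $\lambda\lambda'=0$. Two null vectors of $\mathbb C^3$ are orthogonal only if they are proportional, and $n$ determines the line of ${\bf k}$.

\begin{enumerate}
\item Let $V=V_\mu^\pm\ne0$ with $\mu>0$. On the sphere, $2{\bf k}$ arises only as ${\bf k}+{\bf k}$. So every amplitude of $V$ is circular.

Suppose the wave vectors of $V$ do not lie on one line through the origin. Then their convex hull has an edge with non-parallel ends ${\bf k}$, ${\bf k}'$. The nonzero sum ${\bf k}+{\bf k}'$ arises from this pair only. Hence $(n\cdot n')^2=0$, which makes ${\bf k}$ and ${\bf k}'$ parallel, a contradiction. So $V$ is supported in a pair $\pm{\bf k}$.

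\item Let $V,V'\ne0$ belong to different positive values $\mu,\mu'$. The four sums $\pm{\bf k}\pm{\bf k}'$ are distinct and nonzero, so all amplitudes of $V$ are orthogonal to those of $V'$.

Since $v$ is real, $\bar V'$ is also one of the $V^\pm_{\mu'}$, and the same holds for it. Then $n$ is proportional to both $n'$ and $\bar n'$, which is impossible. So at most one $\mu>0$ occurs.

\item For this $\mu$, the terms with exponent zero show that $V_\mu^+\cdot V_\mu^-$ is constant. If $\mu>1$, the two tensors are conjugate and have the same line of wave vectors. If $\mu<1$, both are real, and two different lines are excluded as in step 2.
\end{enumerate}

Therefore
\[
v=v_0(\eta)+2\,{\rm Re}\left[\left(\lambda(\eta)\,n\otimes n+\lambda'(\eta)\,\bar n\otimes\bar n\right)\exp(i{\bf k}\cdot{\bf y})\right].
\]
The coefficient of $\exp(2i{\bf k}\cdot{\bf y})$ in $v\cdot v$ is $2\lambda\lambda'$, and it must vanish. Both factors are analytic in $\eta$, so one of them is identically zero. This proves the statement.

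\end{document}
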